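\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{\mathfrak B}
\newcommand\Ar{\mathcal A}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}
\let\phi=\varphi

\title{Compactness of composition operators on Hardy-Orlicz and Bergman-Orlicz spaces: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza showed that a composition operator can be compact on a Hardy-Orlicz space $H^\Psi$ without being compact on the Bergman-Orlicz space $\B^\Psi$. We give a short proof, with an explicit symbol and an explicit Orlicz function, which uses dominated convergence and one family of test functions, and no Carleson measure. Independently, we derive their contractivity principle and their compactness criterion on $\B^\Psi$ from subordination and Fubini's theorem.}

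\section{Introduction and notation}

\subsection{Introduction}

An analytic self-map $\phi$ of the unit disk acts on analytic functions by $C_\phi (f) = f \circ \phi$. For $1 \leq p < \infty$, if $C_\phi$ is compact on the Hardy space $H^p$, then it is compact on the Bergman space $\B^p$ (\cite{MS}), and the same holds for $p = \infty$, where the two spaces coincide. The main theorem of P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza in \cite{Bergman} (Theorem~4.2 there) says that this implication can fail for the Orlicz spaces lying between these cases.

Their proof, which is also the one described in the survey \cite{Li}, estimates the two Carleson functions of a conformal map onto a cusped domain, and feeds these estimates into characterizations of compactness. The characterization used for $H^\Psi$ comes from the memoir \cite{CompOrli}; it rests on a Carleson embedding theorem and on a contractivity principle for pull-back measures. Its counterpart for $\B^\Psi$ is proved in \cite{Bergman} through a Calder\'on-Zygmund decomposition, later simplified and extended to weighted measures in \cite{Infinitesimal}.

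We show that the example needs none of these results. The point is to build an Orlicz function for which $\log \Psi (A t)$ is negligible compared with $\Psi (t)$, for every $A$, although $\log \Psi (2t)$ exceeds $2 \sqrt{\Psi (t)}$ for arbitrarily large $t$. For a symbol with a logarithmic cusp, the first property supplies an integrable majorant on the circle. The second one makes the Bergman kernels fail the compactness test; its square root comes from the dimension of the disk.

Several ingredients are borrowed. The use of a cusp, and of an Orlicz function with exponential jumps, is due to \cite{Bergman}. Proving compactness by a majorant is the order boundedness method of \cite{CompOrli}, Section~3, which goes back to \cite{ST} for $H^2$. The test functions are those behind the necessary condition of \cite{CompOrli}, Theorem~5.7. Our contribution is the choice of $\Psi$ and $\phi$ for which these two elementary tests suffice.

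\medskip

Section~\ref{example} contains the whole proof of the main theorem. Section~\ref{general} is not used for it. We give there short proofs of the contractivity principle and of the characterization of compactness on $\B^\Psi$ (\cite{Bergman}, Theorems~3.1 and~3.2); an average over the automorphisms of the disk replaces the Calder\'on-Zygmund decomposition.

\subsection{Notation}

We write $\D$ for the open unit disk, $\T$ for its boundary, and $D (a, r)$ for the open disk of center $a$ and radius $r$. The measures $\Ar = dx\,dy / \pi$ on $\D$ and $m$ on $\T$ are the normalized Lebesgue measures.

An Orlicz function is an increasing convex map $\Psi \colon [0, \infty) \to [0, \infty)$ with $\Psi (0) = 0$. Thus $\Psi (\theta t) \leq \theta\, \Psi (t)$ for $0 \leq \theta \leq 1$. The norm of $L^\Psi (\mu)$ is
\[
\| f \|_\Psi = \inf \Big\{ C > 0 \,;\ \int \Psi (|f| / C) \, d\mu \leq 1 \Big\} .
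\]
The space $\B^\Psi$ consists of the analytic functions in $L^\Psi (\Ar)$. The space $H^\Psi$ consists of the $f \in H^1$ whose boundary function is in $L^\Psi (m)$, and is normed by that function. By the Poisson formula and Jensen's inequality, every $f$ in the unit ball of $H^\Psi$ satisfies:
\begin{equation}\label{evaluation}
\Psi (|f (w)|) \leq \frac{1 + |w|}{1 - |w|} \leq \frac{4}{1 - |w|^2} \,, \qquad w \in \D .
\end{equation}

We use two standard facts, valid on both spaces. First, $C_\phi$ is bounded, by Littlewood's subordination principle. Second, by Montel's theorem and Fatou's lemma (see \cite{CompOrli}, \S\,3.1), $C_\phi$ is compact if and only if $\| f_j \circ \phi \|_\Psi \to 0$ for every sequence $(f_j)$ in the unit ball which tends to $0$ uniformly on compact subsets of $\D$.

\section{Compactness on $H^\Psi$ without compactness on $\B^\Psi$}\label{example}

\begin{theorem}\label{main}
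For a suitable Orlicz function $\Psi$ and a suitable analytic map $\phi \colon \D \to \D$, the operator $C_\phi$ is compact on $H^\Psi$ and is not compact on $\B^\Psi$. One can take
\[
\phi (z) = 1 - \frac{1}{3 - \log (1 - z)} \, \cdot
\]
\end{theorem}

The Orlicz function is given by the next statement, which we prove afterwards.

\begin{proposition}\label{Orlicz}
There is a strictly convex Orlicz function $\Psi$, with $\Psi (t) \geq t^2$, such that:
\par\smallskip
{\rm (a)} $\Psi (2t) > \exp \big( 2 \sqrt{\Psi (t)} \, \big)$ for $t = n!$, $n \geq 1$;
\par\smallskip
{\rm (b)} for every $A > 0$, $\Psi (At) \leq \exp \big( 3\, \Psi (t)^{3/4} \big)$ for all large enough $t$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{main}.} 1) \emph{The symbol.} For $z \in \overline{\D} \setminus \{1\}$, put
\[
L (z) = 3 - \log (1 - z) \,, \qquad u (z) = \Re L (z) = 3 + \log \frac{1}{|1 - z|} \,,
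\]
with the principal logarithm, so that $\phi = 1 - 1/L$. Since $|\Im L| < \pi/2 < 2 < u$, we have:
\begin{equation}\label{symbol}
1 - |\phi|^2 = \frac{2u - 1}{|L|^2} \geq \frac{u}{2 u^2} = \frac{1}{2u}
\qquad \text{and} \qquad |1 - \phi| = \frac{1}{|L|} \leq \frac{1}{u} \, \cdot
\end{equation}
In particular, $\phi$ is analytic in $\D$ and maps $\overline{\D} \setminus \{1\}$ continuously into $\D$.

\medskip

2) \emph{Compactness on $H^\Psi$.} Let $(f_j)$ be in the unit ball of $H^\Psi$ and tend to $0$ uniformly on compact sets. Fix $A > 0$. By (b), there is a constant $C_A$ such that $\Psi (At) \leq C_A \, \e^{\Psi (t) / 16}$ for all $t \geq 0$. By \eqref{evaluation} and \eqref{symbol}, $\Psi (|f_j \circ \phi|) \leq 8u$. Hence, for $z \in \T \setminus \{1\}$:
\[
\Psi \big( A\, |f_j (\phi (z))| \big) \leq C_A \, \e^{u (z) / 2} = \frac{C_A\, \e^{3/2}}{|1 - z|^{1/2}} \, \cdot
\]
The right-hand side is integrable on $\T$, and the left-hand side tends to $0$ because $\phi (z) \in \D$. By dominated convergence, $\int_\T \Psi (A\, |f_j \circ \phi|) \, dm \to 0$, so $\| f_j \circ \phi \|_\Psi \leq 1/A$ for large $j$. As $A$ is arbitrary, $C_\phi$ is compact on $H^\Psi$.

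\medskip

3) \emph{Non-compactness on $\B^\Psi$.} For $N > 0$, let $k_N (w) = \big( 1 + N (1 - w) \big)^{-4}$. Since $\Re (1 - w) > 0$ on $\D$, we have there $|k_N (w)| \leq (1 + N^2 |1 - w|^2)^{-2} \leq 1$. Using polar coordinates centered at $1$ for the integral, we get:
\begin{equation}\label{kernel}
\begin{gathered}
\int_\D |k_N| \, d\Ar \leq \int_0^\infty \frac{2r \, dr}{(1 + N^2 r^2)^2} = \frac{1}{N^2} \,, \\
|k_N (w)| \geq \frac{1}{16} \quad \text{when } |1 - w| \leq \frac{1}{N} \, \cdot
\end{gathered}
\end{equation}
For $t > 0$, set $N = \sqrt{\Psi (t)}$ and $F_t = t\, k_N$. Then $\Psi (|F_t|) \leq N^2 |k_N|$, so $F_t$ lies in the unit ball of $\B^\Psi$. Moreover $|F_t (w)| \leq t\, \Psi (t)^{-2} |1 - w|^{-4}$, so $F_t \to 0$ uniformly on compact sets as $t \to \infty$.

The disk $D (1 - \e^{-N}, \e^{-N})$ is contained in $\D$ and has measure $\e^{-2N}$. On it, $|1 - z| < 2\, \e^{-N}$, hence $u > N$, and \eqref{symbol} and \eqref{kernel} give $|F_t \circ \phi| \geq t/16$. For $t = n!$, property (a) now yields:
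\[
\int_\D \Psi (32\, |F_t \circ \phi|) \, d\Ar \geq \Psi (2t) \, \e^{-2N} > 1 .
\]
Thus $\| F_{n!} \circ \phi \|_\Psi \geq 1/32$ for every $n$, and $C_\phi$ is not compact on $\B^\Psi$. \qed

\bigskip

\noindent{\bf Proof of Proposition~\ref{Orlicz}.} Define:
\[
\Psi (t) = t^2 + \sum_{n \geq 1} a_n \, (t - n!)^+ , \qquad \text{where } a_n = \exp \big( 2 \sqrt{\Psi (n!)} \, \big) .
\]
This is a legitimate recursion, since $\Psi (n!)$ involves only $a_1, \ldots, a_{n - 1}$. The sum is locally finite, so $\Psi$ is a strictly convex Orlicz function. We have $\Psi (2 \cdot n!) > a_n$, which is (a).

The sequence $(a_n)$ increases and $\sqrt{a_n} \geq \e^{n!}$. Hence, for large $n$:
\[
\Psi \big( (n + 1)! \big) \leq [(n + 1)!]^2 + n \, (n + 1)! \, a_n \leq a_n^{3/2} .
\]
Fix $A > 0$. Given a large $t$, choose $n$ with $2 \cdot n! \leq t < 2 \cdot (n + 1)!$. Then $\Psi (t) \geq a_n$ and $At \leq (n + 2)!$. Applying the last estimate twice, we obtain:
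\[
\Psi (At) \leq a_{n + 1}^{3/2} = \exp \Big( 3 \sqrt{\Psi \big( (n + 1)! \big)} \, \Big)
\leq \exp \big( 3\, a_n^{3/4} \big) \leq \exp \big( 3\, \Psi (t)^{3/4} \big) ,
\]
which is (b). \qed

\section{Contractivity and compactness for general symbols}\label{general}

Let now $\phi$ be any analytic self-map of $\D$ and $\Psi$ any Orlicz function. We denote by $\Ar_\phi$ the image of $\Ar$ under $\phi$, and we put, for $\xi \in \T$ and $h > 0$:
\[
S (\xi, h) = \D \cap D (\xi, h) \,, \qquad \rho (h) = \sup_{\xi \in \T} \Ar_\phi \big( S (\xi, h) \big) .
\]
The next two statements are Theorems~3.1 and~3.2 of \cite{Bergman}.

\begin{theorem}\label{contractivity}
With $C_0 = 2^{10}\, 3^6$, one has, for $\xi \in \T$, $0 < h < 1 - |\phi (0)|$ and $0 < \eps \leq 1$:
\[
\Ar_\phi \big( S (\xi, \eps h) \big) \leq C_0 \, \eps^2 \, \Ar_\phi \big( S (\xi, h) \big) .
\]
\end{theorem}

\begin{theorem}\label{criterion}
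The operator $C_\phi$ is compact on $\B^\Psi$ exactly when
\begin{equation}\label{condition}
\lim_{h \to 0} \frac{\Psi^{-1} (1/h^2)}{\Psi^{-1} \big( 1 / \rho (h) \big)} = 0 .
\end{equation}
\end{theorem}

The quotient is read as $0$ if $\rho (h) = 0$. In \cite{Bergman}, $\rho$ is defined with windows lying between $S (\xi, h)$ and $S (\xi, 5h)$. This gives the same condition, because $\Psi^{-1} (25 x) \leq 25\, \Psi^{-1} (x)$.

\subsection{The contractivity principle}

We begin with two known consequences of subordination, which are also used in \cite{Bergman} and \cite{Infinitesimal}.

\begin{lemma}\label{subordination}
If $g$ is analytic in $\D$ and $\Re g > 0$, then, for $z \in \D$ and $\lambda > 0$:
\[
\frac{1 - |z|}{1 + |z|} \leq \frac{|g (z)|}{|g (0)|} \leq \frac{1 + |z|}{1 - |z|}
\qquad \text{and} \qquad
\Ar (\{ |g| > \lambda \}) \leq \frac{64\, |g (0)|^2}{\lambda^2} \, \cdot
\]
\end{lemma}

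\noindent{\bf Proof.} We can write $g = \big( g (0) + \overline{g (0)}\, \omega \big) / (1 - \omega)$, where $\omega \colon \D \to \D$ is analytic and $\omega (0) = 0$. Schwarz's lemma gives the upper bound for $|g (z)|$, and the lower bound follows on replacing $g$ by $1/g$.

If $|g| > \lambda$, then $|1 - \omega| < 1/N$, with $N = \lambda / (2\, |g (0)|)$. By \eqref{kernel} and Littlewood's principle:
\[
\Ar (\{ |g| > \lambda \}) \leq 16 \int_\D |k_N \circ \omega| \, d\Ar \leq 16 \int_\D |k_N| \, d\Ar \leq \frac{16}{N^2} \,,
\]
as claimed. \qed

\bigskip

\noindent{\bf Proof of Theorem~\ref{contractivity}.} We may assume that $\eps \leq 1/2$. As in \cite{Bergman}, consider $g = h / (1 - \overline{\xi} \phi)$; it satisfies $\Re g > 0$ and $|g (0)| < 1$. Let
\[
E = \{ 1 < |g| < 4 \} \,, \qquad F = \{ |g| > 1/\eps \} .
\]
Since $E \subseteq \phi^{-1} \big( S (\xi, h) \big)$ and $F = \phi^{-1} \big( S (\xi, \eps h) \big)$, it is enough to prove that $\Ar (F) \leq C_0 \, \eps^2 \Ar (E)$. We use the involutions $\sigma_a (z) = (a - z) / (1 - \overline{a} z)$, and estimate the integral of $|\sigma_a' (z)|^2$ over $E \times F$ in two ways.

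\smallskip

1) For $a \in E$, Lemma~\ref{subordination}, applied to $g \circ \sigma_a$, gives:
\[
\int_F |\sigma_a' (z)|^2 \, d\Ar (z) = \Ar \big( \sigma_a (F) \big) = \Ar (\{ |g \circ \sigma_a| > 1/\eps \}) \leq 2^{10} \eps^2 .
\]

2) For $z \in F$, there is a point $b$ of the segment $[0, z]$ with $|g (b)| = 2$. Put $\delta = 1 - |b|$ and let $a \in D (b, \delta/3)$. Then $|\sigma_b (a)| < 1/3$, so $a \in E$ by Lemma~\ref{subordination} applied to $g \circ \sigma_b$. Moreover $1 - |a|^2 \geq 2 \delta / 3$ and
\[
|1 - \overline{a} z| \leq 1 - |b|\, |z| + \delta/3 \leq 1 - |b|^2 + \delta/3 \leq 7 \delta / 3 ,
\]
so that $|\sigma_a' (z)| = (1 - |a|^2) / |1 - \overline{a} z|^2 \geq 1 / (9 \delta)$. Therefore:
\[
\int_E |\sigma_a' (z)|^2 \, d\Ar (a) \geq \frac{(\delta / 3)^2}{(9 \delta)^2} = 3^{-6} .
\]

By Fubini's theorem, $3^{-6} \Ar (F) \leq 2^{10} \eps^2 \Ar (E)$. \qed

\subsection{The compactness criterion}

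\noindent{\bf Proof of Theorem~\ref{criterion}.} 1) Suppose that $C_\phi$ is compact. Let $t = \Psi^{-1} (1/h^2)$ and $f (w) = F_t (\overline{\xi} w)$, with $F_t$ defined as in Section~\ref{example}. This function is in the unit ball of $\B^\Psi$, and $|f| \geq t/16$ on $S (\xi, h)$. Hence:
\[
\| f \circ \phi \|_\Psi \geq \frac{\Psi^{-1} (1/h^2)}{16\, \Psi^{-1} \big( 1 / \Ar_\phi (S (\xi, h)) \big)} \, \cdot
\]
As $h \to 0$, $f$ tends to $0$ uniformly on compact sets, whatever the choice of $\xi = \xi (h)$. This gives \eqref{condition}.

\medskip

2) Suppose that \eqref{condition} holds, and fix $A > 0$. For $s > 0$, put $h = \Psi (s)^{-1/2}$. Since $\Psi^{-1} (1 / 9h^2) \geq s/9$, there is an $s_0$ such that, for $s \geq s_0$:
\begin{equation}\label{choice}
3h < 1 - |\phi (0)| \qquad \text{and} \qquad \Psi (\e^2 A s) \, \rho (3h) \leq 1 .
\end{equation}

Let $f$ be in the unit ball of $\B^\Psi$, let $s \geq s_0$, and consider the subharmonic function $v = \log^+ (|f| / s)$. The submean inequality for $\Psi (|f|)$ gives $\Psi (|f (w)|) \leq (1 - |w|)^{-2}$, so $v (w) = 0$ unless $1 - |w| < h$. For the remaining $w$ we write, following the technique of \cite{Luecking}:
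\[
v (w) \leq \frac{4}{(1 - |w|)^2} \int_{|\zeta - w| < (1 - |w|)/2} v (\zeta) \, d\Ar (\zeta) .
\]
In this integral, $\delta = 1 - |\zeta|$ lies between $\frac12 (1 - |w|)$ and $\frac32 (1 - |w|)$. Consequently $w \in S (\zeta / |\zeta|, 2 \delta)$, $2 \delta < 3h$, and the factor in front is at most $9 / \delta^2$. By Theorem~\ref{contractivity}, $9 \rho (2 \delta) / \delta^2 \leq 4 C_0\, \rho (3h) / h^2$. Fubini's theorem then gives:
\[
\Ar_\phi (\{ |f| > \e s \}) \leq \int_\D v \, d\Ar_\phi \leq 4 C_0 \, \rho (3h) \, \Psi (s) \int_\D \log^+ (|f| / s) \, d\Ar .
\]

We multiply by $\Psi (\e^2 A s)$, use \eqref{choice}, and sum over $s = s_k = \e^k s_0$, $k \geq 0$. By convexity, for every $x > 0$:
\[
\sum_{k \geq 0} \Psi (s_k) \log^+ \frac{x}{s_k} \leq \Psi (x) \sum_{s_k < x} \frac{s_k}{x} \log \frac{x}{s_k}
\leq \Psi (x) \sum_{i \geq 0} (i + 1)\, \e^{-i} \leq 3\, \Psi (x) .
\]
It follows that:
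\[
\int_{\{ |f| > \e s_0 \}} \Psi (A\, |f|) \, d\Ar_\phi
\leq \sum_{k \geq 0} \Psi (\e^2 A s_k) \, \Ar_\phi (\{ |f| > \e s_k \}) \leq 12\, C_0 .
\]

Now let $(f_j)$ be in the unit ball and tend to $0$ uniformly on compact sets. The integral of $\Psi (A\, |f_j|)$ over $\{ |f_j| \leq \e s_0 \}$ tends to $0$, by bounded convergence. So $\int_\D \Psi (A\, |f_j \circ \phi|) \, d\Ar \leq 13\, C_0$ for large $j$, and then $\| f_j \circ \phi \|_\Psi \leq 13\, C_0 / A$ by convexity. As $A$ is arbitrary, $C_\phi$ is compact. \qed

\bigskip

\noindent{\bf Remark.} It is observed in \cite{Bergman} that the symbol used there induces an operator belonging to every Schatten class $S_p (H^2)$, $p > 0$. The symbol of Theorem~\ref{main} shares this property. Indeed, by \eqref{symbol}, $|\phi (z)| \geq 1 - h$ forces $|1 - z| \leq \e^{3 - 1/(4h)}$. Hence $m (\{ |\phi| \geq 1 - h \}) = O (h^\alpha)$ for every $\alpha$, and this implies membership in all the Schatten classes (\cite{JFA}, Proposition~3.2).

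\begin{thebibliography}{9}

\bibitem{JFA} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, \emph{Some examples of compact composition operators on $H^2$}, J. Funct. Anal. 255 (2008), 3098--3124.

\bibitem{CompOrli} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, \emph{Composition operators on Hardy-Orlicz spaces}, Mem. Amer. Math. Soc. 207 (2010), no.~974; arXiv:math/0610905.

\bibitem{Bergman} P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, \emph{Compact composition operators on Bergman-Orlicz spaces}, Trans. Amer. Math. Soc. 365 (2013), 3943--3970; arXiv:0910.5368 (whose numbering we follow).

\bibitem{Li} D.~Li, \emph{Compact composition operators on Hardy-Orlicz and Bergman-Orlicz spaces}, arXiv:1010.6207.

\bibitem{Infinitesimal} D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, \emph{Infinitesimal Carleson property for weighted measures induced by analytic self-maps of the unit disk}, arXiv:1206.1178.

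\bibitem{Luecking} D.~H.~Luecking, \emph{A technique for characterizing Carleson measures on Bergman spaces}, Proc. Amer. Math. Soc. 87 (1983), 656--660.

\bibitem{MS} B.~D.~MacCluer and J.~H.~Shapiro, \emph{Angular derivatives and compact composition operators on the Hardy and Bergman spaces}, Canad. J. Math. 38 (1986), 878--906.

\bibitem{ST} J.~H.~Shapiro and P.~D.~Taylor, \emph{Compact, nuclear, and Hilbert-Schmidt composition operators on $H^2$}, Indiana Univ. Math. J. 23 (1973), 471--496.

\end{thebibliography}

\end{document}
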